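# Exponentially Noise-Biased Syndrome Extraction for Cat Qubits with a Two-Level Ancilla

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cat qubits suppress bit flips exponentially in their mean photon number $|\alpha|^2$, but a noisy ancilla can undo this protection during syndrome extraction. The recently proposed 0-n Fock ancilla needs ten stabilized levels to reach bit-flip probabilities of $10^{-8}$. Here we show that the ancilla needs neither extra levels nor a noise bias. When it couples dispersively to both cats of a check at once, its noise acts as a common rotation, which can be undone up to the measured stabilizer. We construct a two-mode dissipator that does this without a flag, measurement or feedback. We prove that the bit-flip probability is then at most about $4p_Je^{-2|\alpha|^2}$, where $p_J$ is the probability of an ancilla jump, and that no flag-free recovery improves on this by more than a factor of about eight. In the noise model of the 0-n proposal at $|\alpha|^2=10$, the bound is $6.7\times10^{-12}$, while the ten-level ancilla gives more than $10^{-9}$. We also analyze a recovery based on a continuous-variable flag, whose error we show to be exactly independent of the ancilla dynamics. All results are analytical and assume ideal dispersive coupling and a noiseless recovery.

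## I. Introduction

Dissipative cat qubits trade an exponential suppression of bit flips for a linear increase in phase flips [1,2]. A repetition code then suffices to correct the dominant errors [3,4]. This code cannot correct bit flips, so any that arise while its $XX$ stabilizers are measured set a floor on the logical error rate.

Most proposals lower this floor by improving the ancilla. Cat ancillas are exponentially biased but require engineered cat-cat interactions [5,6]. Transmons need only a dispersive coupling, and $\chi$ matching protects against a single decay [7,8]. Double decay and heating remain, as does photon-stimulated decay [9]. Engineered gain also reduces the back-action of a transmon [10]. Direkci, Lieu, Noh and Hann [11] take this approach to many levels with the 0-n Fock qubit. For $n=9$ they find bit-flip probabilities below $10^{-8}$ per check. At any fixed $n$, however, their error saturates as the cats grow (Appendix D).

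A second approach repairs the damage after the gate. Décultot, Gautier and Mirrahimi [12] record it in an auxiliary oscillator, called a continuous-variable flag. Heterodyne detection and feedback then undo the error up to a stabilizer of the bosonic code. They benchmark this method on four-component cat and GKP codes.

In this work, we show that the two data cats of a repetition-code check already hold enough information for the repair. If both are coupled to the ancilla simultaneously, ancilla noise cannot change their relative phase, and this phase carries $Z_1Z_2$. We construct a dissipator that restores the code space while conserving this information exactly. With a two-level ancilla, the error falls as $e^{-2|\alpha|^2}$ with no floor, and we prove a matching lower bound. Because this dissipator is demanding to build, we also adapt the flag of Ref. [12] to the same check and bound its error for arbitrary ancilla noise.

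Several ingredients are known. Joint parity has been measured through a shared dispersive ancilla [13]. Protection from collective noise is the principle behind noiseless subsystems [14] and pair-cat codes [15]. Photon-number-dependent dissipation has been proposed for stabilizing cats [16], and our convergence proof adapts the Lyapunov argument of Ref. [17]. To our knowledge, the flag-free recovery, its optimality, and the bounds below are new.

Section II defines the check. Section III presents the dissipative recovery, and Sec. IV the flagged one. Section V compares both with the 0-n ancilla.

## II. Properties of the common-rotation check

We follow the conventions of Ref. [11]. The cats occupy modes $\hat d_1,\hat d_2$ with photon numbers $\hat n_1,\hat n_2$. We take $\alpha>0$ and write $x:=2\alpha^2$. The normalized even and odd cats are $|\pm\rangle\propto|\alpha\rangle\pm|{-\alpha}\rangle$. The logical states are $|0_L\rangle,|1_L\rangle=(|+\rangle\pm|-\rangle)/\sqrt2$, and $X_j=e^{i\pi\hat n_j}$.

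### A. Model and bit-flip probability

Every protocol below ends with the ordinary stabilization $\Phi$, generated by $\mathcal D[\hat d_j^2-\alpha^2]$ on each mode. As in Ref. [11], $\Phi$ is noiseless and runs to completion. The bit-flip probability $p_{\rm bf}$ is the probability that $|0_L0_L\rangle$ ends in $|0_L1_L\rangle$ or $|1_L0_L\rangle$. The outcome $|1_L1_L\rangle$ is not an error, since it differs from the input by the stabilizer $X_1X_2$.

We use one result from Appendix D of Ref. [11], which builds on Ref. [1]. If $|0_L\rangle$ is rotated in phase space by $\theta\in[0,\pi]$ and then stabilized, it ends in $|1_L\rangle$ with probability

$$q(\theta)=\frac{x}{2\sinh x}\int_0^\theta du\,\sin u\;I_0(x\sin u). \tag{1}$$

The function $q$ is even and $2\pi$-periodic, and $q(\pi-\theta)=1-q(\theta)$.

In Ref. [11] the two CX gates are applied in sequence. We apply them together, using

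$$\hat H=\chi\,\hat a^\dagger\hat a\,\hat Q,\qquad \hat Q=\hat n_1+\hat n_2, \tag{2}$$

for a time $T=\pi/\chi$. Here $\hat a$ is the ancilla mode, and the coupling is off at all other times. The ancilla is prepared in $(|0\rangle+|1\rangle)/\sqrt2$ and measured in the $X$ basis. Since $e^{-i\pi\hat Q}=X_1X_2$, this measures the stabilizer.

The noise model of Ref. [11] is $\kappa^\downarrow\mathcal D[\hat a]+\kappa^\uparrow\mathcal D[\hat a^\dagger]$. The blocks of the state that are diagonal in the ancilla level then obey a closed rate equation. After the ancilla is traced out, the cats are in a mixture over level histories $m(t)$. Each history applies $e^{-i\theta\hat Q}$, with $\theta=\chi\int_0^T m(t)\,dt$.

A history without jumps has $\theta=0$ or $\pi$ and is harmless. If the initial excited population is $P_1\le1/2$, the probability of any jump satisfies

$$p_J\le\tfrac12(\kappa^\downarrow+3\kappa^\uparrow)T. \tag{3}$$

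### B. Conserved quantities

A stronger statement holds without any model of the ancilla. Suppose only that the oscillators enter the Hamiltonian and jump operators of the ancilla and its environment through $\hat Q$. Any oscillator observable $\hat O$ with $[\hat O,\hat Q]=0$ commutes with all of these terms. Hence

$$\frac{d}{dt}\langle\hat O\rangle=0\quad\text{whenever}\quad[\hat O,\hat Q]=0. \tag{4}$$

This covers leakage, stray ancilla drives and non-Markovian noise, for any number of ancilla levels. We refer to it as *arbitrary ancilla dynamics*.

To see what Eq. (4) protects, define $\hat b_\pm=(\hat d_1\pm\hat d_2)/\sqrt2$, with photon numbers $\hat n_\pm$. In these modes,

$$|{\pm\alpha},\pm\alpha\rangle=|{\pm\sqrt x},0\rangle_b,\qquad|{\pm\alpha},\mp\alpha\rangle=|0,\pm\sqrt x\rangle_b. \tag{5}$$

The value of $Z_1Z_2$ is therefore stored in which mode is occupied, and the ancilla cannot change this.

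The ordinary stabilization does not use this information. At $\theta=\pi/2$ it drives both cats through the origin, and each picks its sign independently. A better recovery must reset the phase of the occupied mode without emptying it, and must leave the other mode empty.

## III. Recovery by engineered dissipation

We first define such a recovery and bound its error. We then show that it is optimal up to a constant, and discuss imperfections and a possible implementation.

### A. Two-photon dissipation with a threshold

Fix an integer $\nu\ge1$, and let $\hat\Theta_\pm$ project onto $\hat n_\pm\ge\nu$. Between the gate and $\Phi$, we apply $\kappa\mathcal D[\hat L]$ for a time $t$, with

$$\hat L=\hat A_++\hat A_-,\qquad\hat A_\pm=\hat\Theta_\pm\,(\hat b_\pm^2-x). \tag{6}$$

Each term is two-photon dissipation with all transitions into the lowest $\nu$ levels removed. This jump operator has three properties.

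(i) *The code space is dark.* Each $\hat A_\pm$ annihilates the vacuum and the coherent states $|{\pm\sqrt x}\rangle$ of its mode. Thus $\hat L$ annihilates all four states in Eq. (5).

(ii) *It causes no phase flips.* The operator $X_2$ swaps $\hat b_+$ and $\hat b_-$, while $X_1X_2$ changes the sign of both. Both operations leave $\hat L$ invariant, so the parity of each cat is conserved.

(iii) *It conserves the occupied mode.* Let $\hat\Pi$ project onto the span of $|m,0\rangle_b$ with $m\ge\nu$. Both $\hat A_-$ and $\hat A_-^\dagger$ vanish on this subspace, and both $\hat A_+$ and $\hat A_+^\dagger$ map it into itself. Hence $[\hat\Pi,\hat L]=0$.

Since also $[\hat\Pi,\hat Q]=0$, neither the gate nor the recovery changes the population of $\hat\Pi$.

### B. Bit-flip probability

Define $|g_\pm\rangle=(|0_L0_L\rangle\pm|1_L1_L\rangle)/\sqrt2$, which have joint parity $\pm1$. Joint parity is conserved throughout, so $p_{\rm bf}$ is the average of the errors for the two inputs $|g_s\rangle$. Because $\Phi$ fixes $|g_s\rangle$, each error is at most $1-\langle g_s|\hat\rho|g_s\rangle$, where $\hat\rho$ is the state just before $\Phi$.

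On the range of $\hat\Pi$, the equation $\hat L|\psi\rangle=0$ is the recurrence $\sqrt{(m+1)(m+2)}\,\psi_{m+2}=x\,\psi_m$ for $m\ge\nu$. It has one normalized solution $|k_s\rangle$ of each parity $s$. By (i) and (iii), $\hat\Pi|g_s\rangle$ is such a solution, so

$$\hat\Pi|g_s\rangle=\sqrt{1-\epsilon_s}\,|k_s\rangle \tag{7}$$

for some $\epsilon_s\ge0$.

The population $1-\epsilon_s$ of $\hat\Pi$ is conserved. Appendix A shows that it relaxes to $|k_s\rangle$ for arbitrary ancilla dynamics, with

$$1-\langle k_s|\hat\rho|k_s\rangle\le\epsilon_s+\frac{4x^2}{c}e^{-c\kappa t},\qquad c:=4\nu+2. \tag{8}$$

Next, any unit vector $\psi$ satisfies $\|(1-|g_s\rangle\langle g_s|)\psi\|\le\|(1-|k_s\rangle\langle k_s|)\psi\|+\sqrt{\epsilon_s}$. Squaring and averaging over $\hat\rho$ gives

$$1-\langle g_s|\hat\rho|g_s\rangle\le2\big(1-\langle k_s|\hat\rho|k_s\rangle\big)+2\epsilon_s. \tag{9}$$

It remains to bound $\epsilon:=(\epsilon_++\epsilon_-)/2=\|(1-\hat\Pi)|0_L0_L\rangle\|^2$. For the input $|\alpha,\alpha\rangle$, the weight outside $\hat\Pi$ is the Poisson tail

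$$P_{<\nu}=e^{-x}\sum_{m<\nu}\frac{x^m}{m!}.$$

Since $\langle\alpha|0_L\rangle^2=(1+\sqrt{1-e^{-2x}})/2\ge1-e^{-2x}/2$, the vectors $|0_L0_L\rangle$ and $|\alpha,\alpha\rangle$ differ in norm by at most $e^{-x}$. Using $P_{<\nu}\ge e^{-x}$, we obtain $\epsilon\le(1+e^{-\alpha^2})^2P_{<\nu}$.

Combining these estimates, for arbitrary ancilla dynamics,

$$p_{\rm bf}\le p_*:=4(1+e^{-\alpha^2})^2P_{<\nu}+\frac{8x^2}{c}e^{-c\kappa t}. \tag{10}$$

In the noise model of Ref. [11], this bound applies to each history separately. Histories without jumps stay in the dark code space and contribute nothing. We arrive at our main result,

$$\boxed{\;p_{\rm bf}\le p_J\,p_*,\qquad p_*\approx4e^{-2\alpha^2}\ \text{ for }\nu=1\text{ and large }\kappa t.\;} \tag{11}$$

The error therefore decreases without limit as the cats grow, at fixed ancilla size and coherence. The second term of Eq. (10) is negligible once $c\kappa t$ exceeds $2\alpha^2+O(\ln\alpha)$.

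### C. Optimality

Consider any recovery that acts on the cats and the ancilla after the gate. It may use measurements, feedback and fresh auxiliary systems. For such a general map, we define $p_{\rm bf}$ as the probability of a wrong $Z_1Z_2$, averaged over the four logical basis inputs. This agrees with our earlier definition for parity-conserving protocols.

Keep only the histories with one decay and no heating. They leave the ancilla in $|0\rangle$, and their angle has a density of at least $p_u/\pi$ on $[0,\pi]$, where

$$p_u=P_1\kappa^\downarrow T\,e^{-(\kappa^\downarrow+2\kappa^\uparrow)T}.$$

The output thus contains, with weight $p_u$, the input averaged uniformly over $\theta\in[0,\pi]$. This average removes all coherence between distinct values of $\hat Q$ of equal parity.

The two inputs with $Z_1Z_2=+1$ average to $\frac12\sum_s|g_s\rangle\langle g_s|$. The vacuum population of this state is $v=\frac14\operatorname{sech}^2\alpha^2$. After the average over $\theta$, the state is therefore at least $v|0,0\rangle\langle0,0|$ as an operator. The same is true for $Z_1Z_2=-1$.

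Any recovery gives the wrong value on this shared component half of the time, so

$$p_{\rm bf}\ge\frac{p_u}{8}\operatorname{sech}^2\alpha^2\approx\frac{p_u}{2}e^{-2\alpha^2}. \tag{12}$$

For $\kappa^\uparrow\ll\kappa^\downarrow\ll1/T$, we have $p_u\approx p_J$. Equations (11) and (12) then differ by a factor of about eight.

### D. Imperfections and proposed implementation

Unequal dispersive shifts rotate the cats by different angles and put photons into the empty mode. These can be removed by first applying $\mathcal D[\hat d_1^2-\hat d_2^2]$, which acts trivially in the ideal case. Suppose the angles differ by $\delta$, with $|\delta|\le\pi/2$. Appendix B shows that, for $\nu=1$ and with both stages run to completion,

$$p_{\rm bf}\le6(1+e^{-\alpha^2})^2\,e^{-2\alpha^2(1-|\sin\delta|)}. \tag{13}$$

The suppression remains exponential, whatever the common angle.

The threshold in Eq. (6) can be produced by a frequency-selective bath, in the spirit of Ref. [11]. Couple each mode $\hat b$, with photon number $\hat n$, to a buffer $\hat c$ of linewidth $\kappa_c$. Couple the buffer in turn to $\nu$ notch modes $\hat e_k$:

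$$\hat H_r=g\big[(\hat b^2-x)\hat c^\dagger+{\rm h.c.}\big]+\sum_{k<\nu}\Big[\chi_e(\hat n-k)\hat e_k^\dagger\hat e_k+J(\hat c^\dagger\hat e_k+{\rm h.c.})\Big].$$

For $gx\ll J,\kappa_c$, second-order adiabatic elimination [18] gives the jump operator $g\sqrt{\kappa_c}\,G(\hat n)(\hat b^2-x)$ and the Hamiltonian $-g^2(\hat b^{\dagger2}-x)\operatorname{Re}G(\hat n)(\hat b^2-x)$, where

$$G(n)=\Big[-\frac{i\kappa_c}{2}-\sum_{k<\nu}\frac{J^2}{\chi_e(n-k)}\Big]^{-1}. \tag{14}$$

This function vanishes for $n<\nu$. For $n\ge\nu$ and $J^2\ll\chi_e\kappa_c$, it is close to $2i/\kappa_c$, which gives $\hat A$ with $\kappa=4g^2/\kappa_c$.

The sum in Eq. (6) requires the two buffers to decay into a common line. With separate baths, Eqs. (10) and (11) still hold, but an ancilla jump can also cause a correlated $Z_1Z_2$ error.

This implementation is derived only to leading order, and its corrections are not included in Eq. (11). It is also slow, since it requires $\kappa x^2\ll\chi_e$. We therefore turn to a recovery built from more conventional elements.

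## IV. Recovery with a continuous-variable flag

The mechanism in this section is that of Ref. [12]. It is also closely related to sending a token of a reference frame along with a quantum system [19]. We apply it to the two-cat check and derive its error for arbitrary ancilla dynamics.

We prepare a linear mode $\hat f$ in a coherent state $|\gamma\rangle$ and couple it to the ancilla with twice the dispersive shift. Equation (2) then holds with $\hat Q=\hat n_1+\hat n_2+2\hat f^\dagger\hat f$. The flag turns by $0$ or $2\pi$ in the two ancilla states, so it does not disturb the measurement. A resonator operated by loading, interaction and release has been demonstrated [20], though with much lower efficiency and lifetime than we assume in Sec. V.

After the gate, we heterodyne the flag with efficiency $\eta$ and obtain an outcome $z$ with phase $\psi$. We apply $\hat V_{\psi/2}$, where $\hat V_\theta=e^{-i\theta(\hat n_1+\hat n_2)}$, and then $\Phi$. The angle $\psi/2$ is defined only modulo $\pi$. Both cats receive the same choice, so the ambiguity is the stabilizer $\hat V_\pi=X_1X_2$.

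Let $\hat E$ project onto the span of $|0_L1_L\rangle$ and $|1_L0_L\rangle$, and let $\hat F(z)$ be the heterodyne POVM. Then $p_{\rm bf}$ is the expectation, just after the gate, of

$$\hat M=\int d^2z\;\hat V_{\psi/2}^\dagger\,\Phi^\dagger(\hat E)\,\hat V_{\psi/2}\otimes\hat F(z). \tag{15}$$

The integrand is single valued, because $\Phi^\dagger(\hat E)$ commutes with $\hat V_\pi$. Conjugation by $e^{-i\theta\hat Q}$ replaces $z$ by $ze^{2i\theta}$ in both factors and leaves the integral unchanged. Hence $[\hat M,\hat Q]=0$. By Eq. (4), *the bit-flip probability is exactly what it would be with no ancilla present.*

This remains true if the oscillators suffer loss, heating, dephasing or ancilla-independent Kerr shifts during the gate. In the Heisenberg picture, each of these processes maps operators that commute with $\hat Q$ to other such operators. The ancilla terms therefore still drop out.

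For noiseless oscillators, the only error comes from the heterodyne phase noise $\varphi$. Writing $f(\varphi)$ for its density,

$$p_{\rm bf}=\int_{-\pi}^{\pi}d\varphi\,f(\varphi)\,2q(\varphi/2)\big[1-q(\varphi/2)\big]. \tag{16}$$

Let $S=\eta|\gamma|^2$ be the detected photon number, and assume $S':=S-\frac47(\alpha^2+2)>0$. Appendix C gives

$$p_{\rm bf}\le\frac{\alpha^2\,\Gamma}{8S'\sinh2\alpha^2}+e^{-S},\qquad\Gamma:=\sqrt{S/S'}\;e^{\alpha^4/4S'}. \tag{17}$$

For $S=3\alpha^2$, this is $O(e^{-1.89\alpha^2})$.

## V. Comparison with the 0-n ancilla

### A. Bit-flip probabilities

We use the two noise configurations of Ref. [11]:

- Low noise: $1/\kappa^\downarrow=250\ \mu$s and $1/\kappa^\uparrow=250$ ms.
- High noise: $1/\kappa^\downarrow=50\ \mu$s and $1/\kappa^\uparrow=5$ ms.

The pulse error is $p_e=10^{-3}$, so $P_1=(1-p_e)/2$. The 0-n protocol uses two gates of $t_g=200$ ns, and we allow the same total time $T=400$ ns.

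Table I compares our upper bounds with a lower bound for the 0-n protocol, derived in Appendix D.

**Table I.** Bounds on $p_{\rm bf}$ per check, evaluated from the closed-form expressions. The dissipative recovery uses $\nu=1$ and $\kappa t=7$. The flag uses $S=3\alpha^2$.

| Protocol | $\alpha^2=10$, low | $\alpha^2=10$, high | $\alpha^2=15$, low | $\alpha^2=15$, high |
|---|---|---|---|---|
| Ten-level 0-n ancilla, Eq. (D2) | $>1.0\times10^{-9}$ | $>2.9\times10^{-8}$ | $>3.8\times10^{-11}$ | $>3.2\times10^{-9}$ |
| Two levels, flag, Eq. (17) | $<7.5\times10^{-10}$ | $<7.5\times10^{-10}$ | $<5.6\times10^{-14}$ | $<5.6\times10^{-14}$ |
| Two levels, dissipative, Eq. (11) | $<6.7\times10^{-12}$ | $<3.4\times10^{-11}$ | $<3.1\times10^{-16}$ | $<1.6\times10^{-15}$ |
| Two levels, any flag-free recovery, Eq. (12) | $>8.2\times10^{-13}$ | $>4.0\times10^{-12}$ | $>3.7\times10^{-17}$ | $>1.8\times10^{-16}$ |

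Both recoveries outperform the ten-level ancilla in every column. The dissipative recovery gains more than two orders of magnitude at $\alpha^2=10$, and more than five at $\alpha^2=15$.

For reference, the cat-cat gate of Ref. [6] has target bit-flip probabilities of $1.4\times10^{-9}$ to $3.5\times10^{-9}$ per gate at $\alpha^2=10$. That estimate includes imperfections omitted both here and in Ref. [11], so it is not directly comparable.

### B. Use in the repetition code

A round consists of two layers of disjoint checks, each followed by its recovery. With the accounting of Ref. [11], bit flips contribute $(d-1)p_{\rm bf}$ to the logical error of a distance-$d$ code. Neither the gate nor the recovery changes the parity of a cat, so neither adds data phase flips.

Syndrome errors also decrease. To first order, and for $\kappa^\uparrow\ll\kappa^\downarrow$, the 0-n ancilla suffers a phase flip with probability $np_e/2+n\kappa^\downarrow(t_s+2t_g)/4$. At low noise, with $n=9$ and a stabilization time $t_s=500$ ns, this is $1.3\times10^{-2}$. The two-level ancilla has $p_e/2+\kappa^\downarrow T/4=9\times10^{-4}$.

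A flag with loss rate $\kappa_f$ adds $\kappa_f|\gamma|^2T/2$, because each lost photon randomizes the ancilla phase. This is $6\times10^{-3}$ for $S=30$, $\eta=1/2$ and $1/\kappa_f=2$ ms. The flag must therefore be about as long-lived as a storage mode.

We have not simulated the repetition code or estimated a cycle time, and we make no claim about the total logical error rate.

## VI. Conclusions

We have shown that an exponentially biased $XX$ measurement on cat qubits does not require a biased ancilla. Simultaneous dispersive coupling turns ancilla noise into a common rotation. Two-photon dissipation with a threshold then removes this rotation, with an error of order $p_Je^{-2|\alpha|^2}$ that is optimal up to a constant among flag-free recoveries. A continuous-variable flag achieves nearly the same exponent using only ordinary cat stabilization.

The cost moves from the ancilla to the recovery, and two limitations remain. First, our bounds assume a noiseless recovery, as Ref. [11] does for the cats. This assumption matters more for Eq. (6), because a photon lost at the threshold takes the state out of the protected subspace. Second, ancilla-dependent Kerr shifts are not functions of $\hat Q$ and are not covered. They may be significant for a strongly populated flag. A fast flag-free recovery that provably tolerates photon loss while it runs remains an open problem.

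## Appendix A: Convergence of the dissipative recovery

Since $[\hat\Pi,\hat L]=0$, the block $\hat\Pi\hat\rho\hat\Pi$ evolves on its own. On this block, $\hat L$ acts as $\hat A=\hat W-x$, with $\hat W=\hat\Theta_+\hat b_+^2$.

On the level $m\ge\nu$, we have $\hat W\hat W^\dagger=(m+1)(m+2)$ and $\hat W^\dagger\hat W\le m(m-1)$. Both operators are diagonal, so

$$[\hat A,\hat A^\dagger]=[\hat W,\hat W^\dagger]\ge4\nu+2=c. \tag{A1}$$

Following Ref. [17], define $V(t)=\operatorname{Tr}(\hat A^\dagger\hat A\,\hat\Pi\hat\rho\hat\Pi)$. The master equation gives

$$\dot V=-\kappa\operatorname{Tr}\big(\hat A^\dagger[\hat A,\hat A^\dagger]\hat A\,\hat\Pi\hat\rho\hat\Pi\big)\le-c\kappa V. \tag{A2}$$

To bound $V(0)$, note that $\hat\Pi\hat W^\dagger\hat W\hat\Pi$ commutes with $\hat Q$. By Eq. (4), its expectation after the gate equals its expectation in $|g_s\rangle$. This is at most $x^2$, because $\hat W\hat\Pi|g_s\rangle=x\hat\Pi|g_s\rangle$. The inequality $\hat A^\dagger\hat A\le2\hat W^\dagger\hat W+2x^2$ then gives $V(0)\le4x^2$.

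Finally, Eq. (A1) implies $\hat A\hat A^\dagger\ge c$. The operators $\hat A\hat A^\dagger$ and $\hat A^\dagger\hat A$ have the same nonzero spectrum, so $\hat A^\dagger\hat A\ge c$ on the complement of the kernel. The population of that complement is thus at most $V(t)/c\le4x^2e^{-c\kappa t}/c$. In parity sector $s$ the kernel is spanned by $|k_s\rangle$, which proves Eq. (8).

## Appendix B: Unequal rotation angles

The operator $\hat d_1^2-\hat d_2^2=2\hat b_+\hat b_-$ removes one photon from each of the modes $\hat b_\pm$. Its dissipator conserves $\Delta=\hat n_+-\hat n_-$ and both cat parities, and it acts until one mode is empty. Afterwards, the population of $\hat\Pi$ equals the probability that $\Delta\ge\nu$ just after the gate.

For $t\to\infty$, Eqs. (A2) and (9), together with $\epsilon_s\le2\epsilon$, give

$$p_{\rm bf}\le2\Pr(\Delta<\nu)+4\epsilon. \tag{B1}$$

This holds for any post-gate state with a finite second moment of $\hat Q$, whatever noise produced it.

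Now take the input $|\alpha,\alpha\rangle$ and rotation angles that differ by $\delta$. The numbers $\hat n_\pm$ are independent Poisson variables with means $\mu_+=x\cos^2(\delta/2)$ and $\mu_-=x\sin^2(\delta/2)$. For $0<r\le1$,

$$\Pr(\Delta\le0)\le\langle r^\Delta\rangle=\exp\big[\mu_+(r-1)+\mu_-(r^{-1}-1)\big].$$

Minimizing over $r$ gives $\exp[-(\sqrt{\mu_+}-\sqrt{\mu_-})^2]=e^{-x(1-|\sin\delta|)}$.

As in Sec. III B, replacing the input by $|0_L0_L\rangle$ multiplies this bound by at most $(1+e^{-\alpha^2})^2$. Inserting the result and the bound on $\epsilon$ into Eq. (B1) gives Eq. (13).

## Appendix C: Bit-flip probability with a flag

We first bound $q$. In Eq. (1), use $\sin u\le u$ and the monotonicity of $I_0$, and then the termwise inequality $I_1(u)\le\frac12\sinh u$. This gives

$$2q(\theta)\le\frac{\theta I_1(x\theta)}{\sinh x}\le\frac{\theta\sinh(x\theta)}{2\sinh x}. \tag{C1}$$

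With no ancilla present and $\gamma$ real, the heterodyne outcome has density $\pi^{-1}e^{-|z-\sqrt S|^2}$. Integrating over $|z|$ gives

$$f(\varphi)=\frac{e^{-S\sin^2\varphi}}{\pi}\int_0^\infty dr\,r\,e^{-(r-\sqrt S\cos\varphi)^2}\le\frac{e^{-S}}{2\pi}+\sqrt{\frac S\pi}\,\max(\cos\varphi,0)\,e^{-S\sin^2\varphi}. \tag{C2}$$

The constant term contributes at most $e^{-S}$ to Eq. (16).

In the other term, substitute $y=\sin\varphi$. The power series of $\arcsin$ has positive coefficients, so $\varphi=y(1+\tau)$ with $0\le\tau\le(\frac\pi2-1)y^2\le\frac47y^2$.

The logarithmic derivative of $\sinh(u)/u$ is less than one. Hence $\sinh[u(1+\tau)]\le(1+\tau)e^{u\tau}\sinh u$ for $u\ge0$. Taking $u=\alpha^2|y|\le\alpha^2$, we find

$$\varphi\sinh(\alpha^2\varphi)\le y\sinh(\alpha^2y)\,e^{(\alpha^2+2)\tau}\le y\sinh(\alpha^2y)\,e^{(S-S')y^2}.$$

Therefore

$$p_{\rm bf}\le e^{-S}+\frac{\sqrt{S/\pi}}{4\sinh x}\int_{-\infty}^\infty dy\,y\sinh(\alpha^2y)\,e^{-S'y^2}. \tag{C3}$$

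The integral equals $\sqrt{\pi/S'}\,(\alpha^2/2S')\,e^{\alpha^4/4S'}$, which proves Eq. (17).

## Appendix D: Lower bound for the 0-n protocol

Let $n$ be odd, and let the ancilla enter the first gate in level $n$ with probability $P_n$. As in Ref. [11], only intrinsic decay and heating act during the gates.

Consider histories with exactly $k$ decays in the first gate, none in the second, and no heating. Their conditional probability is at least

$$w_k=\binom nk\big(1-e^{-\kappa^\downarrow t_g}\big)^k\,e^{-2(n-k)\kappa^\downarrow t_g}\,e^{-2(n+1)\kappa^\uparrow t_g}. \tag{D1}$$

The second cat is under-rotated by $u_2=\pi k/n$. The first is under-rotated by $u_1=(\pi/n)\sum_i(1-t_i/t_g)$, where the $t_i$ are the decay times. Writing $q_j=q(u_j)$, the bit-flip probability of the history is $q_2+q_1(1-2q_2)$.

For $k<n/2$, we have $q_2\le1/2$, so this probability is at least $q_2$.

For $k=(n+1)/2$, we have $q_2\ge1/2$, so it is at least $1/2$ whenever $u_1\le\pi/2$. That condition holds if any one decay falls in the second half of the gate. This happens with conditional probability at least $1/(1+e^{\kappa^\downarrow t_g/2})$, which exceeds $1/3$ for $\kappa^\downarrow t_g\le1$. Thus

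$$p_{\rm bf}\ge P_n\Big[\sum_{k<n/2}w_k\,q(\pi k/n)+\tfrac16\,w_{(n+1)/2}\Big]. \tag{D2}$$

The last term does not depend on $\alpha$, so the error saturates at any fixed $n$.

For Table I we set $n=9$ and take $P_n\ge0.49$, as appropriate for $p_e=10^{-3}$. Inserting a factor $\cos u\le1$ in Eq. (1) gives $q(\theta)\ge\sin\theta\,I_1(x\sin\theta)/(2\sinh x)$ for $\theta\le\pi/2$. We keep the terms $k\le3$, with the following lower bounds.

| Quantity | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|
| $w_k$, low noise | $7.10\times10^{-3}$ | $2.27\times10^{-5}$ | $4.25\times10^{-8}$ |
| $w_k$, high noise | $3.36\times10^{-2}$ | $5.42\times10^{-4}$ | $5.08\times10^{-6}$ |
| $q(\pi k/9)$, $\alpha^2=10$ | $9.4\times10^{-8}$ | $5.4\times10^{-5}$ | $5.5\times10^{-3}$ |
| $q(\pi k/9)$, $\alpha^2=15$ | omitted | $1.26\times10^{-6}$ | $1.19\times10^{-3}$ |

## References

[1] M. Mirrahimi *et al.*, New J. Phys. **16**, 045014 (2014).

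[2] R. Lescanne *et al.*, Nat. Phys. **16**, 509 (2020).

[3] J. Guillaud and M. Mirrahimi, Phys. Rev. X **9**, 041053 (2019).

[4] H. Putterman *et al.*, Nature **638**, 927 (2025).

[5] S. Puri *et al.*, Sci. Adv. **6**, eaay5901 (2020).

[6] Y. Ye *et al.*, "Bias-preserving cat-cat CNOT gate via vacuum-conditional beam-splitter," arXiv:2607.22852.

[7] S. Rosenblum *et al.*, Science **361**, 266 (2018).

[8] C. T. Hann *et al.*, PRX Quantum **6**, 030305 (2025).

[9] A. Gulkanov, "Photon-stimulated decay of χ-matched ancillas causes unheralded bit flips in bosonic codes," arXiv:2610.17017.

[10] I. Yang *et al.*, "The Gain-Engineered Transmon," arXiv:2608.26018.

[11] S. Direkci, S. Lieu, K. Noh, and C. T. Hann, "Dissipatively Stabilized 0-n Fock Qubits for Noise-Biased Quantum Computing," arXiv:2608.25959.

[12] T. Décultot, R. Gautier, and M. Mirrahimi, "Protecting bosonic codes from ancilla-induced errors with continuous-variable flags," arXiv:2610.07139.

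[13] C. Wang *et al.*, Science **352**, 1087 (2016).

[14] E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett. **84**, 2525 (2000).

[15] V. V. Albert *et al.*, Quantum Sci. Technol. **4**, 035007 (2019).

[16] I. Rojkov *et al.*, "Stabilization of cat-state manifolds using nonlinear reservoir engineering," arXiv:2407.18087.

[17] R. Azouit, A. Sarlette, and P. Rouchon, ESAIM: COCV **22**, 1353 (2016).

[18] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).

[19] S. D. Bartlett, T. Rudolph, R. W. Spekkens, and P. S. Turner, New J. Phys. **11**, 063013 (2009).

[20] T. Peronnin, D. Marković, Q. Ficheux, and B. Huard, Phys. Rev. Lett. **124**, 180502 (2020).
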